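\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hcurl}{H(\mathrm{curl};\Omega)}
\newcommand{\HDiv}{H^{-1/2}(\mathrm{Div};\partial\Omega)}

\title{Boundary determination of electromagnetic parameters by static dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro, Lai, Lin and Zhou showed that the admittance and impedance maps of the time-harmonic Maxwell equations on a Lipschitz domain determine Lipschitz electromagnetic parameters at almost every boundary point, through explicit formulas. We give a short proof of their theorem. The boundary data come from a static dipole placed just outside the domain. Its field is both a gradient and a curl, and each formula follows from two applications of Green's identity. The argument works at every boundary point and for merely continuous parameters. For Lipschitz parameters it gives a rate of convergence, from which we also deduce the reconstruction from data corrupted by white noise in $H^{-1}$.
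\end{abstract}

\maketitle

\section{Introduction}

The interior uniqueness theorems for Maxwell's equations with $C^1$ or Lipschitz parameters \cite{CZ14,Pic18} require the parameters to be known on the boundary. Caro, Lai, Lin and Zhou \cite[Theorem 1.1]{CLLZ} showed how to obtain these boundary values from the measurements when both the domain and the parameters are Lipschitz. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Maxwell system}

Let $\Omega\subset\R^3$ be a bounded domain whose boundary is locally the graph of a Lipschitz function, and let $\nu$ be its outer unit normal. The permeability $\mu$, the permittivity $\eps$ and the conductivity $\sigma$ are bounded real functions with
\[
\mu\geq\mu_0>0,\qquad \eps\geq\eps_0>0,\qquad \sigma\geq0 .
\]
Fix a frequency $\omega>0$ and put $\gamma=\eps+i\sigma/\omega$. We consider fields $E,H$ in the space $\Hcurl$ of square integrable vector fields with square integrable curl, which satisfy
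\begin{equation}\label{eq:maxwell}
\curl E=i\omega\mu H,\qquad \curl H=-i\omega\gamma E\qquad\text{in }\Omega .
\end{equation}
As in \cite{CLLZ}, the frequency is assumed throughout to be non-resonant. This means that, for each $f$ in the tangential trace space $\HDiv$, the system \eqref{eq:maxwell} has exactly one solution with $\nu\times E=f$ and exactly one with $\nu\times H=f$. The \emph{admittance} and \emph{impedance} maps are then
\[
\Lambda^A_{\mu,\gamma}:\nu\times E\mapsto\nu\times H,\qquad
\Lambda^I_{\mu,\gamma}:\nu\times H\mapsto\nu\times E,
\]
and we associate with them the forms
\begin{equation}\label{eq:forms}
Q^A(f,g)=\frac i\omega\int_{\p\Omega}\big[\nu\times\Lambda^A_{\mu,\gamma}f\big]\cdot\overline g\,dS,\qquad
Q^I(f,g)=\frac i\omega\int_{\p\Omega}\overline{\Lambda^I_{\mu,\gamma}f}\cdot(g\times\nu)\,dS .
\end{equation}

\begin{theorem}[Boundary values of the parameters]\label{thm:main}
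Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let the parameters $\mu,\gamma$ and $\mu_j,\gamma_j$, $j=1,2$, be continuous on $\overline\Omega$.
\begin{itemize}
\item[(1)] \textbf{Uniqueness.} If $\Lambda^A_{\mu_1,\gamma_1}=\Lambda^A_{\mu_2,\gamma_2}$, then $\gamma_1=\gamma_2$ on $\p\Omega$. If $\Lambda^I_{\mu_1,\gamma_1}=\Lambda^I_{\mu_2,\gamma_2}$, then $\mu_1=\mu_2$ on $\p\Omega$.
\item[(2)] \textbf{Reconstruction.} For every $P\in\p\Omega$ there are explicit data $f_N\in\HDiv$, $N\geq1$, independent of the parameters and supported in the ball $B(P,N^{-1/2})$, such that
\begin{equation}\label{eq:limits}
\lim_{N\to\infty}Q^A(f_N,f_N)=\gamma(P),\qquad \lim_{N\to\infty}Q^I(f_N,f_N)=\mu(P).
\end{equation}
If $\mu,\gamma\in\mathrm{Lip}(\overline\Omega)$, both errors are at most $CN^{-1/2}$, with $C$ independent of $N$ and $P$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:sign}
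This contains \cite[Theorem 1.1]{CLLZ}, which concerns Lipschitz parameters and almost every $P$, after the correction of one sign. Formula (1.4) of that paper is printed with $\Lambda^A_{\mu,\gamma}f\times\nu$ in place of $\nu\times\Lambda^A_{\mu,\gamma}f$. The order in \eqref{eq:forms} is the one in the energy identity \cite[(2.3)]{CLLZ}, namely
\[
Q^A(f,f)=\int_\Omega\big(\gamma|E|^2-\mu|H|^2\big)\,dx,\qquad f=\nu\times E .
\]
It is also the only possible order: the imaginary part of $-Q^A(f,f)$ is never positive, whereas that of $\gamma(P)$ is $\sigma(P)/\omega$.
\end{remark}

Boundary determination for the conductivity equation goes back to Kohn and Vogelius \cite{KV84} and to Sylvester and Uhlmann \cite{SU88}. Two methods are available on Lipschitz domains. Alessandrini \cite{Ale90} used solutions with a pole approaching the boundary from outside; see also \cite{Isa88,AG09}. Brown \cite{Bro01} used concentrated oscillating data. For Maxwell's equations with smooth boundary and parameters, the symbols of the boundary maps were analyzed in \cite{McD97,JM00} and, for anisotropic media, in \cite{HT23}. In the smooth setting, Wu and Yang \cite{WY25} recently determined all derivatives of the parameters from local data, using time-harmonic dipoles, regularity theory and layer potentials.

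The proof in \cite{CLLZ} follows Brown's method. It flattens the boundary, which makes the coefficients anisotropic and discontinuous, and works at a Lebesgue point of the normal. The leading term of the energy is evaluated by a lemma from \cite{Bro01}. The remainder solves a Maxwell system with a source. It is estimated by means of an adjoint boundary value problem, and of a vector potential for the frozen-coefficient current that is found by solving an algebraic system.

Two ideas of \cite{CLLZ} are kept here: the data are traces of localized gradients, and the gradient is written as a curl in order to integrate by parts. The use of an exterior pole comes from \cite{Ale90,Isa88}. The simplification has two sources. First, the classical scalar and vector potentials of a static dipole give the gradient and the curl directly on $\Omega$, so no change of variables is needed. Second, we test the solution against the dipole field instead of expanding its energy. The measurement is then \emph{linear} in the solution, and it is enough to know that the solution is bounded in $\Hcurl$. We never have to show that it is close to the dipole field, so the source problem and its adjoint disappear. The outcome is the exact error formula \eqref{eq:error}.

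The rate in Theorem \ref{thm:main} also settles the noise model of \cite[Theorem 1.3]{CLLZ}, which was adapted from Caro and Garc\'ia \cite{CG17}. Let $\{\mathbf e_n\}_{n\in\N}$ be an orthonormal basis of $(H^{-1}(\p\Omega))^3$, whose inner product is written $(\cdot|\cdot)$. Let $\{X_\alpha\}_{\alpha\in\N^2}$ be independent complex Gaussian variables with $\E X_\alpha=\E X_\alpha^2=0$ and $\E|X_\alpha|^2=1$. With the normalization of \eqref{eq:forms}, the corrupted data are
\[
\mathcal N^A=Q^A+W,\qquad \mathcal N^I=Q^I+W,\qquad
W(f,g)=\sum_{\alpha\in\N^2}(f|\mathbf e_{\alpha_1})(g|\mathbf e_{\alpha_2})X_\alpha .
\]

\begin{theorem}\label{thm:noise}
Let $\Omega$ be a bounded Lipschitz domain, $\mu,\gamma\in\mathrm{Lip}(\overline\Omega)$ and $P\in\p\Omega$. The data $f_N$ of Theorem \ref{thm:main} have the following properties.
\begin{itemize}
\item[(1)] \textbf{Reconstruction.} Almost surely, $\mathcal N^A(f_N,f_N)\to\gamma(P)$ and $\mathcal N^I(f_N,f_N)\to\mu(P)$.
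\item[(2)] \textbf{Rate.} There are constants $C$, independent of $N$ and $P$, and $c$, depending only on $\Omega$, such that for every $\eta>0$
\[
\PP\big\{|\mathcal N^A(f_N,f_N)-\gamma(P)|\leq CN^{-1/2}\big\}\geq1-\eta\qquad\text{whenever }N\geq c/\eta .
\]
The same holds for $\mathcal N^I$ and $\mu(P)$.
\end{itemize}
\end{theorem}

In \cite{CLLZ} this is stated for almost every $P$, with the error $N^{-\theta/2}$ and the threshold $c\eta^{-1/(1-\theta)}$, where $0<\theta<1$. That paper also contains separate theorems on noise in $L^2(\p\Omega)$ and on the Lam\'e system, which are not considered here.

\subsection{Outline}
Section \ref{sec:ideal} contains the complete proof of Theorem \ref{thm:main}. Theorem \ref{thm:noise} is deduced from it in Section \ref{sec:noise}.

\section{Boundary determination from exact data}\label{sec:ideal}

\subsection{Preliminaries}
We write $\|\cdot\|$ for the $L^2(\Omega)$ norm. The dot product is bilinear, and constants implied by $\lesssim$ depend only on $\Omega$.

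We use only the facts that give meaning to \eqref{eq:forms}. The trace $U\mapsto\nu\times U$ is bounded from $\Hcurl$ onto $\HDiv$, and Green's identity
\begin{equation}\label{eq:green}
\int_{\p\Omega}(\nu\times U)\cdot\big[(\nu\times V)\times\nu\big]\,dS=\int_\Omega\big(\curl U\cdot V-U\cdot\curl V\big)\,dx
\end{equation}
holds for $U,V\in\Hcurl$, the left side being a duality pairing \cite{BCS02}. The integrals in \eqref{eq:forms} are this pairing, with $(\nu\times h)\cdot\overline g$ read as $h\cdot(\overline g\times\nu)$. By unique solvability and the closed graph theorem, there is a constant $K$ such that every solution of \eqref{eq:maxwell} and every $U\in\Hcurl$ satisfy
\begin{equation}\label{eq:bound}
\|E\|_{\Hcurl}+\|H\|_{\Hcurl}\leq K\|U\|_{\Hcurl}\qquad\text{if }\nu\times E=\nu\times U\text{ or }\nu\times H=\nu\times U .
\end{equation}

Fix $P\in\p\Omega$. There are a unit vector $e$ and numbers $b\in(0,1]$, $N_0\geq16$ such that
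\begin{equation}\label{eq:balls}
B(P+e/N,\,b/N)\cap\Omega=\emptyset,\qquad B(P-e/N,\,b/N)\subset\Omega\qquad\text{for }N\geq N_0 .
\end{equation}
Indeed, if near $P$ the domain lies below a graph with Lipschitz constant $L$, take the upward vertical direction for $e$, and $b=1/(1+L)$. Since finitely many graphs cover $\p\Omega$, we can choose $b$ and $N_0$ independent of $P$.

For $N\geq N_0$, place a dipole at $P+e/N$. With $z=x-P-e/N$ and $\rho=|z|$, its scalar and vector potentials are
\[
u=\dv\frac e\rho=-\frac{e\cdot z}{\rho^3},\qquad a=\curl\frac e\rho=\frac{e\times z}{\rho^3}.
\]
They are smooth on $\overline\Omega$, where $\rho\geq b/N$. Since $\curl\curl=\nabla\dv-\Delta$ and $1/\rho$ is harmonic,
\begin{equation}\label{eq:dipole}
\curl a=\nabla u=\frac{3(e\cdot z)z}{\rho^5}-\frac e{\rho^3},\qquad
|\nabla u|^2=\frac1{\rho^6}+\frac{3(e\cdot z)^2}{\rho^8}.
\end{equation}
Fix once and for all a function $\chi\in C_c^\infty(B(0,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,1/2)$. Put $\chi_N(x)=\chi(N^{1/2}(x-P))$ and define
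\begin{equation}\label{eq:data}
c_N=\|\nabla(\chi_Nu)\|,\qquad v_N=\frac{\chi_Nu}{c_N},\qquad A_N=\frac{\chi_Na}{c_N},\qquad f_N=\nu\times\nabla v_N|_{\p\Omega}.
\end{equation}
The last three are real and supported in $B(P,N^{-1/2})$, and none of them involves the parameters. For $N<N_0$ we set $f_N=0$; these finitely many indices affect only the constants, and we assume $N\geq N_0$ from now on.

\begin{lemma}\label{lem:dipole}
We have $\|\nabla v_N\|=1$ and
\[
\|v_N\|+\|A_N\|\lesssim N^{-1},\qquad \|\nabla v_N-\curl A_N\|\lesssim N^{-1/2}.
\]
\end{lemma}

\begin{proof}
On the interior ball in \eqref{eq:balls} we have $\chi_N=1$, because $2/N\leq N^{-1/2}/2$. There also $|\nabla u|\geq\rho^{-3}\geq(N/3)^3$. The ball has volume $\frac43\pi(b/N)^3$, so $c_N\gtrsim N^{3/2}$. Next, $|u|,|a|\leq\rho^{-2}$, and the exterior ball gives
\[
\|u\|^2,\ \|a\|^2\leq\int_{\rho\geq b/N}\rho^{-4}\,dx=\frac{4\pi N}{b}.
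\]
This proves the first estimate. The second follows from $|\nabla\chi_N|\lesssim N^{1/2}$, since by \eqref{eq:dipole}
\[
\nabla v_N-\curl A_N=c_N^{-1}\big(u\nabla\chi_N-\nabla\chi_N\times a\big).\qedhere
\]
\end{proof}

\subsection{Reconstruction of $\gamma$}
For $\kappa\in C(\overline\Omega)$, let $m_N(\kappa)$ be the supremum of $|\kappa-\kappa(P)|$ over $\Omega\cap B(P,N^{-1/2})$.

\begin{theorem}\label{thm:gamma}
If $\gamma\in C(\overline\Omega)$, then
\[
|Q^A(f_N,f_N)-\gamma(P)|\lesssim K\,m_N(\gamma)+(K+1)\,|\gamma(P)|\,N^{-1/2}.
\]
\end{theorem}

\begin{proof}
Write $v=v_N$ and $A=A_N$, and let $(E,H)$ solve \eqref{eq:maxwell} with $\nu\times E=f_N$. As $\curl\nabla v=0$, the bound \eqref{eq:bound} with $U=\nabla v$ gives $\|E\|_{\Hcurl}\leq K$.

Green's identity for the pair $(H,\nabla v)$ gives
\begin{equation}\label{eq:first}
Q^A(f_N,f_N)=\frac i\omega\int_\Omega\curl H\cdot\nabla v\,dx=\int_\Omega\gamma E\cdot\nabla v\,dx .
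\end{equation}
Since $\nu\times(E-\nabla v)=0$, Green's identity for the pair $(E-\nabla v,A)$ gives
\begin{equation}\label{eq:second}
\int_\Omega(E-\nabla v)\cdot\curl A\,dx=\int_\Omega\curl E\cdot A\,dx .
\end{equation}
Subtract $\gamma(P)=\gamma(P)\int_\Omega\nabla v\cdot\nabla v\,dx$ from \eqref{eq:first}, and then use \eqref{eq:second}:
\begin{equation}\label{eq:error}
\begin{split}
Q^A(f_N,f_N)-\gamma(P)
&=\int_\Omega(\gamma-\gamma(P))E\cdot\nabla v\,dx+\gamma(P)\int_\Omega(E-\nabla v)\cdot\nabla v\,dx\\
&=\int_\Omega(\gamma-\gamma(P))E\cdot\nabla v\,dx\\
&\qquad+\gamma(P)\int_\Omega\big[(E-\nabla v)\cdot(\nabla v-\curl A)+\curl E\cdot A\big]\,dx .
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality, the first integral is at most $K\,m_N(\gamma)$ in modulus. The second is at most $(K+1)\|\nabla v-\curl A\|+K\|A\|$, and Lemma \ref{lem:dipole} finishes the proof.
\end{proof}

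\subsection{Reconstruction of $\mu$}

\begin{theorem}\label{thm:mu}
If $\mu\in C(\overline\Omega)$, then
\[
|Q^I(f_N,f_N)-\mu(P)|\lesssim K\,m_N(\mu)+(K+1)\,\mu(P)\,N^{-1/2}.
\]
\end{theorem}

\begin{proof}
Now let $(E,H)$ solve \eqref{eq:maxwell} with $\nu\times H=f_N$. Green's identity for $(\overline E,\nabla v_N)$ gives
\[
Q^I(f_N,f_N)=\frac i\omega\int_\Omega\curl\overline E\cdot\nabla v_N\,dx=\int_\Omega\mu\overline H\cdot\nabla v_N\,dx .
\]
We have $\|\overline H\|_{\Hcurl}\leq K$ by \eqref{eq:bound}, and $\nu\times(\overline H-\nabla v_N)=0$ because $v_N$ is real. Hence \eqref{eq:second}, \eqref{eq:error} and the final estimate hold with $Q^I,\mu,\overline H$ in place of $Q^A,\gamma,E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $m_N(\kappa)\to0$ for continuous $\kappa$, and $m_N(\kappa)\leq\|\kappa\|_{\mathrm{Lip}(\overline\Omega)}N^{-1/2}$ for Lipschitz $\kappa$. So (2) follows from Theorems \ref{thm:gamma} and \ref{thm:mu}. Since $f_N$ does not depend on the parameters, (2) implies (1).
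\end{proof}

\begin{remark}
The number $c_N$ is the norm of an elementary function on the known domain. At almost every $P$ it can be replaced in \eqref{eq:limits} by the universal value $(\pi N^3/2)^{1/2}$. Indeed, by Rademacher's theorem $\p\Omega$ has a tangent plane at almost every $P$. At such a point \eqref{eq:balls} holds with $e=\nu(P)$, $b=1/2$ and $N_0$ depending on $P$, and the indicator function of $N(\Omega-P)$ tends almost everywhere to that of $\{w:w\cdot e<0\}$. Substitute $x=P+w/N$ and use \eqref{eq:dipole}. The resulting integrand is at most $4|w-e|^{-6}$ and vanishes for $|w-e|<b$. Dominated convergence and polar coordinates about $e$ give
\[
N^{-3}\|\chi_N\nabla u\|^2\longrightarrow2\pi\int_0^1(1+3s^2)\int_{1/s}^\infty r^{-4}\,dr\,ds=\frac\pi2 .
\]
Since $\|u\nabla\chi_N\|=O(N)$, it follows that $c_N^2/N^3\to\pi/2$.
\end{remark}

\section{Boundary determination from corrupted data}\label{sec:noise}

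The only further ingredient is the decay of $f_N$ in the dual of $(H^1(\p\Omega))^3$. The integration by parts below is the one in \cite[Lemma 3.2]{CLLZ}.

\begin{lemma}\label{lem:decay}
We have $\|f_N\|_{(H^{-1}(\p\Omega))^3}\lesssim N^{-1/2}$.
\end{lemma}

\begin{proof}
For $\varphi\in(C^\infty(\R^3))^3$, Green's identity and the divergence theorem give
\[
\int_{\p\Omega}f_N\cdot\varphi\,dS=-\int_\Omega\nabla v_N\cdot\curl\varphi\,dx=-\int_{\p\Omega}v_N\,\nu\cdot\curl\varphi\,dS .
\]
The expression $\nu\cdot\curl\varphi=\sum_j(\nu\times\nabla\varphi_j)_j$ contains only tangential derivatives, and the restrictions of such $\varphi$ are dense in $(H^1(\p\Omega))^3$. The trace inequality $\|v\|^2_{L^2(\p\Omega)}\lesssim\|v\|\,\|v\|_{H^1(\Omega)}$ for Lipschitz domains \cite[Theorem 1.5.1.10]{Gri85} and Lemma \ref{lem:dipole} therefore yield
\[
\|f_N\|^2_{(H^{-1}(\p\Omega))^3}\lesssim\|v_N\|^2_{L^2(\p\Omega)}\lesssim\|v_N\|\,\|v_N\|_{H^1(\Omega)}\lesssim N^{-1}.\qedhere
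\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Put $W_N=W(f_N,f_N)$. The variables $X_\alpha$ are orthonormal, so Parseval's identity and Lemma \ref{lem:decay} give
\[
\E|W_N|^2=\|f_N\|^4_{(H^{-1}(\p\Omega))^3}\leq cN^{-2},
\]
where $c$ depends only on $\Omega$. Thus $\sum_N|W_N|^2$ has finite expectation, and $W_N\to0$ almost surely. With \eqref{eq:limits}, this proves (1). Chebyshev's inequality gives $\PP\{|W_N|>N^{-1/2}\}\leq c/N$. With the rate in Theorem \ref{thm:main}, this proves (2).
\end{proof}

\end{document}
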